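\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\sch}{\operatorname{sch}}
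\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Det}{\mathrm{det}}

\title[Kac determinant of the $\cN=2$ $W_\infty$-algebra]
{Kac determinant and truncation curves of the $\cN=2$ supersymmetric $W_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kac determinant, $W_\infty$-algebra, Kazama-Suzuki coset, $Y$-algebra}
\subjclass[2020]{17B69, 17B67, 81R10}

\begin{document}

\begin{abstract}
We compute the Kac determinant of the two-parameter $\cN=2$ supersymmetric
$W_\infty$-algebra in every weight and charge.
The formula determines the parameters at which this algebra is simple.
It follows that the $\cN=2$ $Y$-algebras of Proch\'azka and Rap\v{c}\'ak
account for all of its truncation curves.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In 1986, Boucher, Friedan and Kent wrote down the Kac determinant of the
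$\cN=2$ superconformal algebra and used it to study unitarity \cite{BFK}.
A few years later, Kazama and Suzuki found a large class of extensions
of this algebra \cite{KS}.
The basic one is the $\C P^n$ model, that is, the commutant of
$\widehat{\fgl}_n$ in the tensor product of the affine vertex algebra
$V^k(\fsl_{n+1})$ with $n$ charged fermions.
Ito conjectured that this coset is the principal $W$-algebra of
$\fsl_{n+1|n}$ \cite{Ito}.
Its large $n$ limit was proposed as the holographic dual of higher spin
supergravity in three dimensions \cite{CHR}.
In this context, Candu and Gaberdiel conjectured that all $\C P^n$ models are
quotients of one vertex superalgebra $\cW^{\cN=2}_\infty$,
with free generators of weights
\begin{equation}\label{eq:type}
s,\quad s+\tfrac12,\quad s+\tfrac12,\quad s+1 \qquad (s=1,2,3,\ldots)
\end{equation}
and with two parameters, the central charge and the self-coupling of the
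primary field of weight two \cite{CG}.
The conjectures of Ito and of Candu and Gaberdiel were proved recently by
Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS1}.

An algebra of this kind is simple for generic parameters.
The curves along which it has a proper ideal are called truncation curves,
and its finitely generated quotients live on these curves.
For the bosonic $W_\infty$-algebra \cite{Pro,Lin}, the known truncation curves
are those of the $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR,CL2}.
Whether such a list is complete is a basic question about universal
$W$-algebras (see the introduction of \cite{CKL}).
In the $\cN=2$ case, Proch\'azka and Rap\v{c}\'ak obtained a family of
$\cN=2$ $Y$-algebras from branes on the resolved conifold \cite{PR}.
Related descriptions by affine Yangians are given in \cite{GLPZ,LY}.
It is proved in \cite{CKLSS1} that the $\cN=2$ $Y$-algebras are quotients of
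$\cW^{\cN=2}_\infty$, and their dualities are studied in \cite{CKLSS1,CKLSS2}.
These results produce truncation curves, but they do not exclude further ones.
For that, one needs the Kac determinant in all weights,
which to our knowledge has not been computed.

Our first result (Theorem \ref{thm:det}) is a formula for this determinant.
We regard the rank $n$ as a variable $\nu$, put $\psi=1/(k+n+1)$,
and construct a form $\cA$ of the algebra over $\C[\nu,\psi]$
with an explicit PBW basis.
For $a,b\in\Z$, set
\begin{equation}\label{eq:ell}
\ell_{a,b}:=(\nu+b)\psi-a\quad(a\neq0),\qquad \ell_{0,b}:=\nu+b .
\end{equation}

\noindent
\textbf{Theorem.}
The Kac determinant of $\cA$ in weight $h$ and charge $j$ is a non-zero
complex multiple of
\begin{equation}
\prod_{a,b\in\Z}\ell_{a,b}^{\;m_{a,b}(h,j)} .
\end{equation}
Here $m_{a,b}=m_{1-a,1-b}$, and for $a\geq1$ the exponents are defined by
\begin{align}\label{eq:m}
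&\sum_{h,j}(-1)^j m_{a,b}(h,j)\,q^hy^j \\
&\qquad =Z\sum_{r\geq1}q^{ra}
\sum_{\substack{1\leq i,i'\leq r\\ i+i'=r+2-b}}(-1)^{i+i'}
s_{\lambda(r,i)}[B_+]\,s_{\lambda(r,i')}[B_-],\nonumber
\end{align}
where $s_{\lambda(r,i)}$ is the Schur function of the hook
$\lambda(r,i):=(r-i+1,1^{i-1})$ and
\begin{equation}\label{eq:BZ}
B_\pm:=\frac{1-y^{\pm1}q^{1/2}}{1-q},\qquad
Z:=\prod_{\substack{s\geq1\\ l\geq0}}
\frac{(1-yq^{s+l+\frac12})(1-y^{-1}q^{s+l+\frac12})}
{(1-q^{s+l})(1-q^{s+l+1})}.
\end{equation}

\medskip
In particular, for $\psi\neq0$ the algebra is simple if and only if
$\nu\notin\Z+\Z\psi^{-1}$.

As in the coset proof of the Virasoro determinant formula \cite{KW},
we find enough factors and then compare degrees.
Half of the factors come from the Jantzen filtration of $V^k(\fsl_{n+1})$
for large $n$, whose character sum is known by Gorelik and Kac \cite{GK}.
Level-rank duality supplies the other half.
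The degree in $\psi$ is bounded with the free field limit of the
$W$-algebra of $\fsl_{n+1|n}$.

Our second result (Theorem \ref{thm:trunc}) answers the question of
completeness for $\cW^{\cN=2}_\infty$:
its truncation curves are exactly those of the $\cN=2$ $Y$-algebras.
The statement holds point by point.
Thus every strongly finitely generated simple quotient,
and in particular every $C_2$-cofinite one, lies on one of these curves.

Section \ref{sec:det} contains the construction of $\cA$,
the determinant formula and the simplicity criterion.
The formula is proved in Section \ref{sec:proof}.
In Section \ref{sec:trunc}, we compare $\cA$ with the algebra of \cite{CKLSS1}
and classify the truncation curves.
Appendix \ref{app:schur} collects the identities for Schur functions
that we need, and Appendix \ref{app:Y} recalls the $\cN=2$ $Y$-algebras.

\subsection*{Notation}

We write $u(z)=\sum_m u_{(m)}z^{-m-1}$.
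Our vertex superalgebras are graded by a weight $h\in\frac12\Z_{\geq0}$
and a charge $j\in\Z$, and the parity is $j$ modulo $2$.
The homogeneous components of $M$ are $M[h]$ and $M[h,j]$, and
$\sch M:=\sum(-1)^j\dim M[h,j]\,q^hy^j$.
Suppose that $M[0]$ is spanned by the vacuum $\vac$ and that $L$ is a conformal
vector with $L_{(2)}M[1]=0$. For $u,v\in M[h]$, put
\begin{equation}\label{eq:form}
\langle u,v\rangle\vac:=\sum_{m\geq0}\frac1{m!}\,(L_{(2)}^m u)_{(2h-1-m)}v .
\end{equation}
Up to a non-zero constant depending on $h$, this is the invariant bilinear
form \cite{Li}.
It pairs opposite charges, and over a field its radical is the maximal proper
ideal.

Square brackets after a symmetric function denote plethystic substitution.
Thus $p_r[X]$ is obtained from a series $X$ with integer coefficients by
raising every variable to the $r$-th power.
We put $\Omega[X]:=\exp\sum_{r\geq1}p_r[X]/r$, so that $Z=\Omega[qB_+B_-]$.
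The words ``for large $n$'' allow the bound on $n$ to depend on the weight
and on the other data under consideration.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kac determinant of the $\cN=2$ $W_\infty$-algebra}
\label{sec:det}

We begin with the Kazama-Suzuki coset.
Let $n\geq2$, let $\kappa$ be an indeterminate, and put
$\psi:=\kappa^{-1}$ and $k:=\kappa-n-1$.
Let $E_{il}$ ($0\leq i,l\leq n$) be the currents of $V^k(\fsl_{n+1})$
given by the traceless parts of the matrix units.
Let $\cF(\C^n)$ be generated by odd fields $\phi_i,\phi_i^*$
($1\leq i\leq n$) of weight $\frac12$ and charge $+1,-1$, with
$\phi_i(z)\phi^*_l(0)\sim\delta_{il}z^{-1}$.
The currents $E_{il}$ have charge $0$.

\begin{definition}
Set $\cV_n:=V^k(\fsl_{n+1})\otimes\cF(\C^n)$, over the field $\C(\kappa)$.
Let $\hh$ be the affine algebra of $\fgl_n$ with the currents
$E_{il}+\no{\phi_i\phi_l^*}$ ($1\leq i,l\leq n$).
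Define $\cC_n$ to be the commutant of $\hh$ in $\cV_n$.
\end{definition}

The $\fsl_n$ part of $\hh$ has level $k+1$, and the trace current $I$ satisfies
$I_{(1)}I=\frac{n\kappa}{n+1}\vac$.
We write $L^{\mathfrak h}$ for the Sugawara vector of $\hh$. By \cite{KS}, the vectors
\begin{align}
&G^+:=\sum_{i=1}^n\phi_iE_{0i},&&G^-:=\psi\sum_{i=1}^n\phi_i^*E_{i0},\\
&H:=G^+_{(1)}G^-=\sum_{i=1}^n\no{\phi_i\phi_i^*}-(n+1)\psi I,
&&L:=G^+_{(0)}G^--\tfrac12\partial H
\end{align}
generate an $\cN=2$ superconformal algebra in $\cC_n$, and
$L+L^{\mathfrak h}$ is the standard conformal vector of $\cV_n$.
We have $G^+_{(2)}G^-=H_{(1)}H=\frac c3\vac$, where $c=3nk\psi$ is the
central charge. On $\cC_n$, the operator $H_{(0)}$ measures the charge.

\begin{definition}
Let $L'\in\cC_n$ be the Goddard-Kent-Olive Virasoro vector \cite{GKO} of the
diagonal embedding of $\widehat{\fsl}_n$ in
$V^k(\fsl_n)\otimes L_1(\fsl_n)\subset\cV_n$. Set
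\begin{equation}\label{eq:W}
W:=(1-\psi)\left(L'-\tfrac12L\right)+\frac1{2n}\no{HH}.
\end{equation}
\end{definition}

The factor $1-\psi$ cancels the pole of $L'$ at $\kappa=1$.
Hence the coefficients of $G^\pm$ and $W$ are regular at every $\kappa\neq0$.

Let us record the structure in weight two.
The vector $L'$ commutes with $H$.
So $L^\circ:=L-\frac3{2c}\no{HH}$ is the sum of two commuting Virasoro vectors
$L'$ and $L''$, with the central charges
\begin{equation}\label{eq:c'c''}
c'=\frac{(n-1)k(\kappa+n)}{\kappa(\kappa-1)},\qquad
c''=c-1-c'=\frac{(k-1)n(\kappa+k)}{\kappa(\kappa-1)}.
\end{equation}
The vector $w:=(1-\psi)(c''L'-c'L'')/(c-1)$ is killed by
$H_{(1)}$, $H_{(2)}$ and $L_{(3)}$.
Put $\xi:=(k-n)\psi$. The Virasoro relations for $L'$ and $L''$ give
\begin{align}
&W=w+\frac{\xi}{c-1}\left(\no{HH}-\frac{c+3}{6}L\right),\label{eq:Ww}\\
&w_{(3)}w=\omega_0\vac,\qquad
w_{(1)}w=2\omega_1w+\frac{4\omega_0}{c-1}L^\circ,\label{eq:ww}
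\end{align}
where
\begin{align}
\omega_0&=\frac{(1-\psi)^2c'c''}{2(c-1)}
=\frac{c}{6(c-1)}\left((c-1)^2\psi+\frac23(c-3)\xi^2\right),\label{eq:om0}\\
\omega_1&=\frac{(1-\psi)(c''-c')}{c-1}=\frac{(c+3)\xi}{3(c-1)}.\label{eq:om1}
\end{align}

Now we let the rank vary. Put $S:=\C[\nu,\psi]$.

\begin{definition}
Consider the sequences $(u_n)_{n}$ with $u_n\in\cC_n[h]$, and identify two
sequences if they agree for large $n$.
The sum of these spaces over $h$ is a vertex superalgebra over $S$,
where the products are taken termwise and $\nu$ acts on $u_n$ by $n$.
Define $\cA$ to be its $S$-subalgebra generated by $G^+$, $G^-$ and $W$.
\end{definition}

The formulas above hold in $\cA$, after inverting their denominators,
with $n$ replaced by $\nu$. In particular,
\begin{equation}\label{eq:c}
c=3\nu\bigl(1-(\nu+1)\psi\bigr),\qquad \xi=1-(2\nu+1)\psi .
\end{equation}

\begin{definition}
For $s\geq1$, the generators of index $s$ are
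\begin{equation}
G^{\pm,s}:=(W_{(0)})^{s-1}G^\pm,\qquad
H^{s}:=G^+_{(1)}G^{-,s},\qquad L^{s}:=G^+_{(0)}G^{-,s}.
\end{equation}
Fix a total order on these generators and their derivatives.
A PBW vector is an ordered, normally ordered monomial in them in which
no odd factor is repeated.
The set of PBW vectors of weight $h$ and charge $j$ is denoted by
$\mathsf{P}(h,j)$.
\end{definition}

The weights of $H^s$, $G^{\pm,s}$, $L^s$ are those in (\ref{eq:type}), and
their charges are $0,\pm1,0$. Therefore
$\sum(-1)^j|\mathsf P(h,j)|\,q^hy^j=Z$, and
$|\mathsf P(h,j)|=|\mathsf P(h,-j)|$.

\begin{theorem}\label{thm:det}
The PBW vectors form a basis of $\cA$ over $S$. The determinant
$\Det_{h,j}:=\det\bigl(\langle X,X'\rangle\bigr)_{X\in\mathsf P(h,j),\,X'\in\mathsf P(h,-j)}$
is
\begin{equation}\label{eq:det}
\Det_{h,j}=C_{h,j}\prod_{a,b\in\Z}\ell_{a,b}^{\;m_{a,b}(h,j)},
\qquad C_{h,j}\in\C^\times,
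\end{equation}
where $\ell_{a,b}$ is given by (\ref{eq:ell}), and $m_{a,b}=m_{1-a,1-b}$ is given
for $a\geq 1$ by (\ref{eq:m}).
\end{theorem}

Only terms with $ra\leq h$ in (\ref{eq:m}) contribute to weight $h$, and they have
$|b|\leq r$. Hence the product is finite.

\begin{example}
Note that $c=-3\,\ell_{0,0}\ell_{1,1}$.
The formula gives $\Det_{1,0}\propto c$, $\Det_{3/2,1}\propto c$ and
\begin{equation}
\Det_{2,0}\propto c^4\,(\nu-1)\,(\nu\psi+1)\,
\bigl((\nu+2)\psi-1\bigr)\bigl((\nu+1)\psi-2\bigr).
\end{equation}
The last expression is proportional to $c^3(c-1)\omega_0$, and hence to the product
of the norms of the orthogonal vectors $\partial H$, $\no{HH}$, $L^\circ$ and $w$.
\end{example}

For $(\nu,\psi)\in\C^2$, let $\cA_{\nu,\psi}$ be the specialization of $\cA$.

\begin{corollary}\label{cor:simple}
The algebra $\cA_{\nu,\psi}$ is simple if and only if
$\ell_{a,b}(\nu,\psi)\neq0$ for all $a,b\in\Z$.
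If exactly one $\ell_{a,b}$ vanishes, then the lowest weight space of the maximal
ideal is spanned by one vector. It has charge $0$ and weight
$h_{a,b}=h_{1-a,1-b}$, where for $a\geq1$
\begin{equation}
h_{a,b}=\begin{cases}ab&(b\geq1),\\ (a+1)(2-b)-1&(b\leq0).\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{eq:hook}), the lowest term of $s_{\lambda(r,i)}[B_\pm]$ is
$(-y^{\pm1}q^{1/2})^{i-1}$.
So the terms of (\ref{eq:m}) with a given $r$ start at $q^{ra+(r-b)/2}$.
If $b\geq1$, the least possible $r$ is $b$, and then $i=i'=1$.
If $b\leq0$, it is $2-b$, and then $i=i'=r$.
In both cases, the lowest term of (\ref{eq:m}) is $q^{h_{a,b}}$.
Thus every $\ell_{a,b}$ occurs in (\ref{eq:det}).
It occurs first in $\Det_{h_{a,b},0}$, with exponent one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:det}}
\label{sec:proof}

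By a word, we mean an expression obtained from $\vac,G^+,G^-,W$ by the products
$u_{(m)}v$ ($m\in\Z$).
The words span $\cA$, and every PBW vector is a word.
By (\ref{eq:form}), the pairing of two words is a $\C$-linear combination of
words of weight zero.
We study these pairings at $\kappa=\infty$, at positive $\kappa$,
and at $\kappa=0$, in this order.
The first step is the orbifold limit of \cite{CL1}.

\begin{lemma}\label{lem:orbifold}
For each word $u$ of weight zero, there is $p_u\in\C(\nu)[\psi]$ such that
$u=p_u(n,\psi)\vac$ in $\cC_n$ for large $n$.
In particular, $\Det_{h,j}\in\C(\nu)[\psi]$.
Moreover, $\Det_{h,j}(n,0)\neq0$ for large $n$.
\end{lemma}

\begin{proof}
The fields $G^\pm$ and $W$ are linear combinations of monomials in
$E_{il},\phi_i,\phi^*_i$ and their derivatives,
in which the non-zero indices are summed in pairs.
The coefficients are values at $\nu=n$ of elements of $\C(\nu)[\kappa^{\pm1}]$.
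So $u$ is a finite combination of products of modes applied to $\vac$,
of a shape independent of $n$.
The commutation relations reduce each product to Kronecker deltas and the
factors $k$ and $1/(n+1)$. Each closed chain of deltas gives $n$.
Hence $p_u$ exists in $\C(\nu)[\kappa^{\pm1}]$.

Put $\eta:=\psi^{1/2}$. The fields $\eta E_{il}$, $\phi_i$, $\phi_i^*$ freely
generate a vertex superalgebra over $\C[\eta]$, and at $\eta=0$ the
$\eta E_{il}$ become free bosons.
Let $x_i$ and $x_i^*$ be the limits of $\eta E_{i0}$ and $\eta E_{0i}$, so that
$x_i^*(z)x_l(0)\sim\delta_{il}z^{-2}$.
Apply the automorphism which multiplies the vectors of charge $j$ by $\eta^j$.
It does not change $p_u$.
After this, $G^\pm$ and $W$ lie in our $\C[\eta]$-form, and so
$p_u\in\C(\nu)[\psi]$.

Let $L^b$ and $L^f$ be the conformal vectors of the fields $x_i,x_i^*$ and of
the fermions. At $\eta=0$, we have
\begin{equation}
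G^+=\sum_i\phi_ix_i^*,\quad G^-=\sum_i\phi_i^*x_i,\quad
H=\sum_i\no{\phi_i\phi_i^*},\quad L=L^b+L^f .
\end{equation}
In $L'$, the Sugawara vectors of levels $k$ and $k+1$ cancel in the limit, and
$L'=L^f-\frac1{2n}\no{HH}$ remains. Hence $W=\frac12(L^f-L^b)$.

Let $Q$ be the space of $GL_n$-invariant quadratic expressions in
$x_i,x_i^*,\phi_i,\phi_i^*$ and their derivatives.
It is a free $\C[\partial]$-module with the basis ($m\geq0$)
\begin{align}
&g^+_m=\sum_i(\partial^m\phi_i)x_i^*,&&g^-_m=\sum_i(\partial^m\phi_i^*)x_i,\\
&F_m=\sum_i\no{\phi_i\partial^m\phi_i^*},&&
P_m=\sum_i\no{(\partial^mx_i^*)x_i}.\nonumber
\end{align}
Modulo $\partial Q$, we have $G^{\pm,s}\equiv g^\pm_{s-1}$, and Wick's theorem gives
\begin{equation}
G^+_{(0)}g^-_m\equiv P_m-F_{m+1},\qquad G^+_{(1)}g^-_m=F_m+mP_{m-1}.
\end{equation}
Since $G^+_{(1)}\partial=\partial G^+_{(1)}+G^+_{(0)}$, we obtain $H^1=F_0$ and,
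for $s\geq2$,
\begin{equation}
L^{s-1}\equiv P_{s-2}-F_{s-1},\qquad
H^s\equiv F_{s-1}+(s-1)P_{s-2}+\mathrm{const}\cdot L^{s-1}.
\end{equation}
These two vectors are independent.
Hence our generators form a $\C[\partial]$-basis of $Q$.
By the two fundamental theorems of invariant theory for $GL_n$,
the PBW vectors of weight $h$ are, for large $n$, a basis of the invariants of
weight $h$ in the algebra generated by $x_i,x_i^*,\phi_i,\phi_i^*$.
The form on this free field algebra is non-degenerate and $GL_n$-invariant.
So it is non-degenerate on the invariants.
\end{proof}

Next, fix $n$ and a real number $\kappa_0>0$.
Let $\cO$ be the local ring of $\C[\kappa]$ at $\pi:=\kappa-\kappa_0$,
let $\cV_\cO\subset\cV_n$ be the $\cO$-form generated by $E_{il},\phi_i,\phi_i^*$,
and put $\cC_\cO:=\cC_n\cap\cV_\cO$.
All words lie in $\cC_\cO$. A bar denotes reduction modulo $\pi$.
Put $\Theta:=L^{\mathfrak h}_{(1)}$.

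For $g\in U(n)$, let $\mathsf V$ be the sum of its eigenvalues and
$\mathsf V^*$ the sum of their inverses.
We write $\sch_g$ for the supercharacter in which dimensions are replaced by
traces of $g$. The Haar measure $dg$ has total mass one.
The positivity argument in the next lemma is a standard one for cosets
(cf.\ \cite{CL1}).

\begin{lemma}\label{lem:positive}
The module $\cC_\cO$ is an orthogonal direct summand of $\cV_\cO$, and
$\overline{\cC}$ is the generalized kernel of $\Theta$ on $\overline{\cV}$.
For every graded $\hh$-submodule $M\subset\overline{\cV}$,
\begin{equation}\label{eq:mult}
\sch(M\cap\overline{\cC})=\int_{U(n)}\sch_gM\cdot
\Omega\left[-\frac{q\,\mathsf V\mathsf V^*}{1-q}\right]dg .
\end{equation}
\end{lemma}

\begin{proof}
On the Weyl module of $\hh$ with a dominant highest weight $\mu\in\Z^n$,
the operator $\Theta$ is diagonal, with the eigenvalues
\begin{equation}\label{eq:eigen}
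\frac{(\mu,\mu+2\rho)+(\sum_i\mu_i)^2}{2\kappa}+m\qquad(m\in\Z_{\geq0}).
\end{equation}
At $\kappa=\kappa_0$, these are positive unless $\mu=0$ and $m=0$.
Over $\C(\kappa)$, the module $\cV_n$ is a direct sum of Weyl modules, so
$\cC_n=\ker\Theta$.
In each weight, the projection to $\ker\Theta$ is $\prod_\theta(1-\Theta/\theta)$,
where $\theta$ runs over the non-zero eigenvalues.
They are units of $\cO$, and $\Theta$ is self-adjoint.
This proves the first assertion.

The left side of (\ref{eq:mult}) is now the supercharacter of the generalized kernel
of $\Theta$ on $M$.
In this form, both sides make sense for any graded $\hh$-module of the same level
whose weights are bounded below and whose weight spaces are finite-dimensional
rational $GL_n$-modules.
Both sides are additive in exact sequences, and they agree on Weyl modules
by (\ref{eq:eigen}).
The lowest weight space of $M$ gives a map from a sum of Weyl modules to $M$,
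whose kernel and cokernel start in a strictly higher weight.
Repeating this, we get (\ref{eq:mult}) to every order in $q$.
\end{proof}

With $f_\pm:=B_\pm-1=(q-y^{\pm1}q^{1/2})/(1-q)$, we have
\begin{equation}\label{eq:schV}
\sch_g\overline{\cV}\cdot\Omega\left[-\frac{q\,\mathsf V\mathsf V^*}{1-q}\right]
=\Omega[f_+\mathsf V+f_-\mathsf V^*].
\end{equation}
Take $M=\overline{\cV}$ in (\ref{eq:mult}) and use Lemma \ref{lem:integral} with
$\lambda=\mu=\emptyset$.
This gives $\dim\cC_n[h,j]=|\mathsf P(h,j)|$ for large $n$.
By Lemma \ref{lem:orbifold}, it follows that
\begin{equation}\label{eq:basis}
\mathsf P(h,j)\ \text{ is a basis of }\ \cC_n[h,j]\ \text{ for large } n .
\end{equation}

If $N$ is an $\cO$-module with a bilinear form, its Jantzen filtration is defined
as follows: $\overline N^{\,l}$ is the image in $\overline N$ of
$\{u\in N\mid\langle u,N\rangle\subset\pi^l\cO\}$.
By the Smith normal form, the order at $\pi$ of the determinant of a generically
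non-degenerate pairing is $\sum_{l\geq1}\dim\overline N^{\,l}$.
The vacuum determinant of Gorelik and Kac takes the following form.

\begin{fact}[\cite{GK}]\label{fact:GK}
At $\kappa_0\neq0$, the Jantzen filtration of $V=V^k(\fsl_{n+1})$ satisfies
\begin{equation}\label{eq:GK}
\sum_{l\geq1}\ch\overline V^{\,l}=\ch\overline V\sum_{(a,r,\alpha)}q^{ra}\chi_{r\alpha}.
\end{equation}
The sum is over integers $a,r\geq1$ and roots $\alpha$ of $\fsl_{n+1}$ with
$a\kappa_0=r+(\rho,\alpha)$.
Here $\chi_\mu$ is the virtual character given by Weyl's formula,
for $\mu$ not necessarily dominant.
\end{fact}

\begin{lemma}\label{lem:order}
Let $a\geq1$, $b\in\Z$ and $\kappa_0=(n+b)/a$.
For large $n$, the determinant of the pairing between $\cC_\cO[h,j]$ and
$\cC_\cO[h,-j]$ has order $m_{a,b}(h,j)$ at $\kappa_0$.
In particular, $m_{a,b}(h,j)\geq0$.
\end{lemma}

\begin{proof}
Only triples $(a',r,\alpha)$ with $ra'\leq h$ matter in (\ref{eq:GK}).
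Number the coordinates of a weight by $1,\ldots,n+1$, and write
$\alpha=e_i-e_{n+2-i'}$.
The coordinates of $\rho$ decrease in steps of one.
In $\rho+r\alpha$, one of them is raised by $r$ and another is lowered by $r$.
If these two are interchanged, then $r+(\rho,\alpha)=0$, contrary to $\kappa_0\neq0$.
Otherwise, $\rho+r\alpha$ is regular exactly when both leave the range of the
coordinates of $\rho$, that is, when $i,i'\leq r$.
For large $n$, reordering the coordinates gives
\begin{equation}
\chi_{r\alpha}=(-1)^{i+i'}\chi_{[\lambda(r,i);\lambda(r,i')]},\qquad
r+(\rho,\alpha)=n+b',
\end{equation}
where $b':=r+2-i-i'$ and we use the notation of Appendix \ref{app:schur}.
Since $a'$ and $b'$ are bounded in terms of $h$, the equation
$a'(n+b)=a(n+b')$ forces $(a',b')=(a,b)$ for large $n$.

The form on the fermions is non-degenerate, so
$\overline{\cV}^{\,l}=\overline V^{\,l}\otimes\cF(\C^n)$.
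This is a graded $\hh$-submodule.
Since $\cC_\cO$ is an orthogonal summand,
$\overline{\cC}^{\,l}=\overline{\cV}^{\,l}\cap\overline{\cC}$.
By (\ref{eq:mult}), (\ref{eq:schV}) and (\ref{eq:GK}), the series
$\sum_{l\geq1}\sch\overline{\cC}^{\,l}$ agrees up to the order $q^h$ with
\begin{equation}
\sum_{r\geq1}q^{ra}\!\!\sum_{\substack{1\leq i,i'\leq r\\ i+i'=r+2-b}}\!\!(-1)^{i+i'}
\int_{U(n)}\chi_{[\lambda(r,i);\lambda(r,i')]}(1\oplus g)\,
\Omega[f_+\mathsf V+f_-\mathsf V^*]\,dg .
\end{equation}
By Lemma \ref{lem:integral} and the symmetry of the sum in $i$ and $i'$,
this agrees with (\ref{eq:m}) to the same order.
\end{proof}

The factors with $a\leq0$ do not come from positive levels.
We reach them by the involution
\begin{equation}
\sigma:(\nu,\psi)\longmapsto(\psi^{-1}-\nu-1,\ \psi),
\end{equation}
which interchanges $n$ and $k$.
This is the level-rank duality observed in \cite{KS}.
We derive the version that we need from the following fact.

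\begin{fact}[\cite{Fr}; see also \cite{OS}]\label{fact:howe}
For integers $m,k\geq2$, the commutant of the $\fgl_k$ currents in the fermion
algebra $\cF(\C^m\otimes\C^k)$ is the simple affine vertex algebra $L_k(\fsl_m)$.
\end{fact}

\begin{lemma}\label{lem:sigma}
Let $u$ be a word of weight zero in which $W$ occurs $e$ times.
Then $p_u\circ\sigma=(-1)^ep_u$ and $p_u\in S$.
\end{lemma}

\begin{proof}
Let $n\neq k$ be large integers, and let $\cC_{n,k}$ be the commutant of $\hh$ in
$L_k(\fsl_{n+1})\otimes\cF(\C^n)$.
Put $U=\C^n$ and $U'=\C^k$, and apply Fact \ref{fact:howe} to
$(\C\oplus U)\otimes U'^*$.
The trace current of $\fgl_{n+1}$ is one of the $\fgl_k$ currents.
Hence $\cC_{n,k}$ is the commutant of all the currents of $\fgl(U)\oplus\fgl(U')$ in
\begin{equation}
\cF(U\otimes U'^*)\otimes\cF(U'^*)\otimes\cF(U).
\end{equation}
The fermion algebras of a module and of its dual are the same, with the same
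currents.
So this description is symmetric in $U$ and $U'$, and we obtain an isomorphism
$\Phi:\cC_{n,k}\to\cC_{k,n}$ preserving the weight.

The algebra $\cC_{n,k}$ is killed by $\Theta$.
By Lemma \ref{lem:positive} with $\kappa_0=n+k+1$, it is the image of
$\overline{\cC}$.
Hence its components of weights $1,\frac32,2$ have dimensions at most $1,2,4$.
Since $c$, $c-1$ and $\omega_0$ are non-zero here, they have the bases
$\{H\}$, $\{G^\pm\}$ and $\{\partial H,\no{HH},L,w\}$.
The central charge is symmetric in $n$ and $k$, so $\Phi(H)=\pm H$.
The automorphism $E_{il}\mapsto-E_{li}$, $\phi_i\leftrightarrow\phi_i^*$ preserves
the coset and changes the sign of $H$. Thus we may assume $\Phi(H)=H$.
Then $\Phi(G^\pm)=t^{\pm1}G^\pm$ for some $t\in\C^\times$.
After composing with $t^{-H_{(0)}}$, the map $\Phi$ fixes $G^\pm$, $H$ and $L$.

It follows that $\Phi(w)$ is a multiple of $w$.
When $n$ and $k$ are interchanged, the non-zero numbers $\xi$ and $\omega_1$
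change sign.
So $\Phi(w)=-w$ by (\ref{eq:ww}), and $\Phi(W)=-W$ by (\ref{eq:Ww}).
This proves $p_u\circ\sigma=(-1)^ep_u$ on a Zariski dense set, and hence identically.

On $\psi\neq0$, the polar curves of $p_u$ have the form $\nu=\mathrm{const}$.
They are permuted by $\sigma$, but the image of such a curve is not of this form.
So there are none, and $p_u\in\C[\nu,\psi^{\pm1}]\cap\C(\nu)[\psi]=S$.
\end{proof}

It remains to bound the degree in $\psi$. Two known results are used here.

\begin{fact}[{\cite[Theorem 1.4]{CKLSS1}}]\label{fact:ito}
The coset $\cC_n$ is isomorphic, as a graded one-parameter vertex superalgebra,
to the principal $W$-algebra $\cW^{\psi-1}(\fsl_{n+1|n})$.
The latter is freely generated by fields of the weights (\ref{eq:type}) with $s\leq n$.
\end{fact}

\begin{fact}[{\cite[Theorem 3.5]{CL2}}]\label{fact:free}
Put $\epsilon:=\psi^{-1/2}$.
Over $\C((\epsilon))$, the free generators of $\cW^{\psi-1}(\fsl_{n+1|n})$ can be
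chosen so that the $\C[[\epsilon]]$-span $\cL$ of their normally ordered monomials
is a vertex subalgebra, and $\cL/\epsilon\cL$ is a free field algebra.
That is, modulo $\epsilon$, generators of different weights commute, and the
generators $Y_\alpha$ of weight $\Delta$ satisfy
$Y_\alpha(z)Y_\beta(0)\sim M_{\alpha\beta}z^{-2\Delta}$
with an invertible constant matrix $M$.
\end{fact}

For a PBW vector $X$ whose factors have the indices $s_1,s_2,\ldots$, put
$d(X):=\sum_i(2s_i-1)$.

\begin{lemma}\label{lem:degree}
For PBW vectors $X$ and $X'$, we have
$\deg_\psi\langle X,X'\rangle\leq\frac12\bigl(d(X)+d(X')\bigr)$.
\end{lemma}

\begin{proof}
It suffices to prove this at $\nu=n$ for large $n$.
By Fact \ref{fact:ito}, we regard $\cL$ as a lattice in
$\cC_n\otimes\C((\epsilon))$.
Call $u\in\cL[\Delta]$ linear if, modulo $\epsilon$, it is a linear combination of
the generators of weight $\Delta$.
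For $0\leq m\leq2\Delta-2$, the mode $u_{(m)}$ of a linear vector kills the vacuum
and commutes with all generators of $\cL/\epsilon\cL$. Therefore
\begin{equation}\label{eq:wedge}
u_{(m)}\cL\subset\epsilon\cL\qquad(u\text{ linear},\ 0\leq m\leq2\Delta-2).
\end{equation}

Since $\epsilon^2c$ is a unit, $Y:=\epsilon H$ is a basis of $\cL[1]$.
By (\ref{eq:wedge}), the operator $H_{(0)}$ preserves $\cL$.
Hence $\cL[\frac32]$ is the sum of two lines of charges $\pm1$, which are
perfectly paired.
Recall that $G^+_{(2)}G^-=\frac c3\vac$.
After replacing $\cL$ by its image under a suitable automorphism $t^{H_{(0)}}$,
the vectors $\epsilon G^\pm$ form a basis of $\cL[\frac32]$.
They are linear, so $G^+_{(0)}$ and $G^+_{(1)}$ preserve $\cL$.
In particular, $\epsilon L\in\cL$.

The module $\cL[2]$ has a basis consisting of $\no{YY}$, $\partial Y$ and two
generators.
A vector in it is linear if and only if $Y_{(1)}$ and $Y_{(2)}$ kill it modulo
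$\epsilon$.
Since $H_{(1)}L=H$ and $H_{(2)}L=0$, the vector $\epsilon L$ is linear.
Thus $L_{(2)}$ preserves $\cL$, and the form (\ref{eq:form}) takes values in
$\C[[\epsilon]]$ on $\cL$.

Let $m$ be the least integer with $\epsilon^mw\in\cL$.
This vector is also linear.
In the non-degenerate plane spanned by the two generators of weight two, its
reduction is non-zero and orthogonal to the reduction of $\epsilon L$.
The latter is not isotropic, so neither is the former.
Hence $\epsilon^{2m}\omega_0$ is a unit.
By (\ref{eq:c'c''}) and (\ref{eq:om0}), $\omega_0$ has a pole of order three at
$\kappa=\epsilon^2=0$. So $m=3$, and $\epsilon^2w_{(0)}$ preserves $\cL$ by
(\ref{eq:wedge}).
In (\ref{eq:Ww}), the coefficient of $\no{HH}$ is $O(1)$ and the coefficient of
$L$ is $O(\epsilon^{-2})$.
Since $\epsilon^2\no{HH}\in\cL$ and $L_{(0)}=\partial$, the operator
$\epsilon^2W_{(0)}$ preserves $\cL$ as well.

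Consequently, the generators of index $s$ lie in $\epsilon^{-(2s-1)}\cL$, and
$X\in\epsilon^{-d(X)}\cL$. This gives the bound.
\end{proof}

We can now finish the proof. Fix $h$ and $j$, and write $m_{a,b}=m_{a,b}(h,j)$.
By Lemmas \ref{lem:orbifold} and \ref{lem:sigma}, $\Det_{h,j}$ is a non-zero
element of $S$, and $\sigma$ preserves it up to sign.

Let $a\geq1$ and $\kappa_0=(n+b)/a$.
The PBW vectors lie in $\cC_\cO$.
By (\ref{eq:basis}), $\Det_{h,j}(n,\psi)$ is the determinant in
Lemma \ref{lem:order} multiplied by the determinants of two square matrices over
$\cO$, which express $\mathsf P(h,\pm j)$ in bases of $\cC_\cO[h,\pm j]$.
So it vanishes to order at least $m_{a,b}$ at $\psi=a/(n+b)$, for all large $n$.
These are infinitely many points of the irreducible curve $\ell_{a,b}=0$,
and the lines $\nu=n$ are transversal to this curve.
Hence $\ell_{a,b}^{m_{a,b}}$ divides $\Det_{h,j}$. Furthermore,
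\begin{equation}\label{eq:sigmaell}
\ell_{a,b}\circ\sigma=-\ell_{1-a,1-b}\quad(a\geq2),\qquad
\ell_{1,b}\circ\sigma=-\psi\,\ell_{0,1-b}.
\end{equation}
It follows that the polynomial $\Pi:=\prod_{a,b\in\Z}\ell_{a,b}^{m_{a,b}}$
divides $\Det_{h,j}$, and that $\Pi\circ\sigma=\Pi$.

Let us compute the degree of $\Pi$. For $a\geq1$, put $N_a(h,j):=\sum_bm_{a,b}(h,j)$.
Summing (\ref{eq:m}) over $b$ and using (\ref{eq:MN}), we find
\begin{equation}
\sum_{h,j}(-1)^jN_a(h,j)\,q^hy^j=Z\sum_{r\geq1}p_r[q^aB_+B_-].
\end{equation}
Here $q^aB_+B_-$ is the supercharacter of the span of the generators of index
$s\geq a$ and their derivatives.
Mark each of these by a variable $t$ in the product (\ref{eq:BZ}).
The right side is then the derivative at $t=1$.
Thus $N_a(h,j)$ is the total number of factors of index $\geq a$ in all
$X\in\mathsf P(h,j)$, and
\begin{equation}
\deg_\psi\Pi=\sum_{a\geq1}N_a(h,j)+\sum_{a\geq2}N_a(h,j)
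=\sum_{X\in\mathsf P(h,j)}d(X).
\end{equation}
The last sum is unchanged when $j$ is replaced by $-j$.
By Lemma \ref{lem:degree}, it is an upper bound for $\deg_\psi\Det_{h,j}$.
Hence $\Det_{h,j}/\Pi$ is a polynomial in $\nu$ alone.
As $\sigma$ preserves it up to sign, it is a constant. This proves (\ref{eq:det}).

Finally, we show that the PBW vectors are a basis over $S$.
They are independent by (\ref{eq:det}).
Let $u$ be a word of weight $h$ and charge $j$.
By (\ref{eq:basis}) and Cramer's rule, $u=\sum_Xt_XX$ with
$t_X\in S[\Det_{h,j}^{-1}]$.
By Lemma \ref{lem:sigma}, $t_X\circ\sigma=\pm t_X$.
Let $a\geq1$ and let $n$ be large.
By (\ref{eq:det}), the order of $\Det_{h,j}(n,\psi)$ at $\kappa_0=(n+b)/a$ is
exactly $m_{a,b}$.
So the two square matrices above are invertible over $\cO$, and $\mathsf P(h,j)$
is a basis of $\cC_\cO[h,j]$.
Since $u\in\cC_\cO$, the function $t_X(n,\psi)$ is regular at $\kappa_0$.
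This holds for all large $n$, so $t_X$ has no pole along $\ell_{a,b}=0$.
By (\ref{eq:sigmaell}), it has no pole along $\ell_{1-a,1-b}=0$ either.
Therefore $t_X\in S$, and Theorem \ref{thm:det} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truncation curves and $\cN=2$ $Y$-algebras}
\label{sec:trunc}

We now apply Theorem \ref{thm:det} to the universal algebra
$\cW:=\cW^{\cN=2}_\infty$.

\begin{fact}[{\cite[Theorem 1.2]{CKLSS1}}]\label{fact:W}
The vertex superalgebra $\cW$ is defined over
$R:=\C[c,\lambda][c^{-1},(c-1)^{-1},(c+3)^{-1}]$.
It is a conformal extension of the $\cN=2$ algebra of central charge $c$,
and it is freely generated by fields of the weights (\ref{eq:type}).
As a vertex algebra, it is generated by its fields of weight at most two.
\end{fact}

The Gram determinant of $\partial H$, $\no{HH}$, $L$ is a unit of $R$.
Let $w$ be a basis of their orthogonal complement in $\cW[2]$, and define
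$\omega_0,\omega_1\in R$ by (\ref{eq:ww}). The self-coupling
\begin{equation}
\gamma:=\omega_1^2/\omega_0\in\mathbb P^1
\end{equation}
does not depend on the normalization of $w$.
It is defined wherever $(\omega_0,\omega_1)\neq(0,0)$.
This condition is automatic if $w$ is normalized by fixing a non-zero value of
$\omega_0$ or of $\omega_1$.
We use $(c,\gamma)$ as coordinates, as in \cite{CG}.
The uniqueness part of the conjecture of Candu and Gaberdiel, and its relation to
the cosets, are as follows. Neither is used in Section \ref{sec:proof}.

\begin{fact}[{\cite[Sections 7 and 8]{CKLSS1}}]\label{fact:unique}
General specializations of $\cW$ with the same $(c,\gamma)$ are isomorphic,
by an isomorphism fixing $H,G^\pm,L$.
Each $\cC_n$ is a quotient of $\cW$ along a curve in $\operatorname{Spec}R$.
\end{fact}

For the algebra $\cA$, the formulas (\ref{eq:om0}), (\ref{eq:om1}) and (\ref{eq:c}) give
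\begin{equation}\label{eq:gamma}
\gamma=\frac{2(c+3)^2\,\theta}{c(c-1)\bigl(3(c-1)^2+2(c-3)\theta\bigr)},\qquad
\theta:=\frac{\xi^2}{\psi}=\psi+\psi^{-1}-2-\frac{4c}3 .
\end{equation}
For $c\neq0,1,-3$, the map $\theta\mapsto\gamma$ is an automorphism of $\mathbb P^1$.
So $(c,\gamma)$ determines $\psi$ up to inversion, and then $\nu$ is a root of
\begin{equation}\label{eq:quad}
\psi\nu^2-(1-\psi)\nu+c/3=0 .
\end{equation}
Hence every $(c,\gamma)$ with $c\neq0,1,-3$ comes from a point $(\nu,\psi)\in\C^2$.
Its preimage is either one point with $\psi=0$, or one orbit of the group
generated by $\sigma$ and
\begin{equation}
\tau:(\nu,\psi)\longmapsto(-\nu\psi,\ \psi^{-1}).
\end{equation}
This is the fourfold duality of \cite{CG}.

The $\cN=2$ $Y$-algebras $\cC^\kappa(p,r|s)$, with $p,r,s\geq0$ and $rs=0$,
are recalled in Appendix \ref{app:Y}.
As explained there, the truncation curve $\Gamma(p,r|s)$ of such an algebra is the
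image in the $(c,\gamma)$-plane of the curve $\ell_{-p,s-r}=0$, that is, of
\begin{equation}\label{eq:Ycurve}
\nu=r-s-p\kappa .
\end{equation}

\begin{theorem}\label{thm:trunc}
Let $x$ be a closed point of $\operatorname{Spec}R$ at which $\gamma$ is defined,
and let $\cW_x$ be the specialization of $\cW$.
Then $\cW_x\cong\cA_{\nu,\psi}$ for some $(\nu,\psi)\in\C^2$ with the same $(c,\gamma)$.
The algebra $\cW_x$ fails to be simple if and only if $(c,\gamma)$ lies on one of
the curves $\Gamma(p,r|s)$.
Thus these are all the truncation curves of $\cW^{\cN=2}_\infty$.
\end{theorem}

\begin{proof}
First, we compare the two algebras at the generic point.
Let $u$ be a word of weight zero in $G^\pm$ and $w$, in which $w$ occurs $e$ times.
The scalar $u/\omega_1^e$ is independent of the normalization of $w$.
By Fact \ref{fact:unique}, its value in $\cW$ is constant on the general fibers of
$(c,\gamma)$. So it is a rational function $F_u(c,\gamma)$.
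As in the proof of Lemma \ref{lem:sigma}, we may assume that the quotient map to
$\cC_n$ respects $G^\pm$ and sends $w$ to a non-zero multiple of $w$.
The lines $\nu=n$ give infinitely many curves in the $(c,\gamma)$-plane.
Hence $c$ and $\gamma$ are algebraically independent over $\C$, and
$u/\omega_1^e=F_u(c,\gamma)$ holds in $\cC_n$ for large $n$.
Therefore it holds in $\cA\otimes\C(\nu,\psi)$.

Let $K$ be an algebraic closure of the fraction field of $R$.
Choose any $(\nu,\psi)\in K^2$ lying over $(c,\gamma)$, and let $\cA_K$ be the
corresponding base change.
Both $\cW_K$ and $\cA_K$ are generated by $G^\pm$ and $w$.
After rescaling $w$, all words of weight zero have the same values in them.
So their quotients by the radical of the form are isomorphic.
By Theorem \ref{thm:det}, $\cA_K$ is simple and has the same character as $\cW_K$.
We obtain an isomorphism
\begin{equation}\label{eq:iso}
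\cW_K\longrightarrow\cA_K,\qquad G^\pm\mapsto G^\pm,\quad w\mapsto tw
\quad(t\in K^\times).
\end{equation}

Next, we specialize.
Extend the evaluation at $x$ to a valuation ring $\cO$ of $K$ with residue field
$\C$, and let $v$ be its valuation.
Then $c$, $c-1$ and $c+3$ are units of $\cO$.
We claim that $(\nu,\psi)$ can be chosen in $\cO^2$.
Applying $\tau$ if necessary, we have $\psi\in\cO$.
If $\psi$ is a unit, both roots $\nu_1,\nu_2$ of (\ref{eq:quad}) lie in $\cO$.
Otherwise,
\begin{equation}
v(\nu_1)+v(\nu_2)=-v(\psi)=v(\nu_1+\nu_2)\geq\min\{v(\nu_1),v(\nu_2)\},
\end{equation}
so one of the roots lies in $\cO$. This proves the claim.

With this choice, the constants $\omega_0$ and $\omega_1$ of $\cA_K$ lie in $\cO$,
and at least one of them is a unit.
Indeed, if $\omega_1$ is not a unit, then neither is $\xi$.
In that case $\psi$ is a unit by (\ref{eq:c}), and so is $\omega_0$ by (\ref{eq:om0}).
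The corresponding constants of $\cW$ are $t^2\omega_0$ and $t\omega_1$.
They lie in $\cO$, so $t\in\cO$.
They do not both vanish at $x$, so $t$ is a unit.
By Fact \ref{fact:W} and (\ref{eq:Ww}), the $\cO$-forms $\cW\otimes_R\cO$ and
$\cA\otimes_S\cO$ are both generated by $G^\pm$ and $w$.
Hence (\ref{eq:iso}) identifies them.
Passing to the residue field, we get $\cW_x\cong\cA_{\nu,\psi}$.

By Corollary \ref{cor:simple}, this algebra fails to be simple exactly when
$(\nu,\psi)$ lies in the union of the curves $\ell_{a,b}=0$.
On $\psi\neq0$, the maps $\sigma$ and $\tau$ permute these curves by
$(a,b)\mapsto(1-a,1-b)$ and $(a,b)\mapsto(b,a)$.
So membership in this union depends only on $(c,\gamma)$.
The curves with $a\geq1$ do not meet $\psi=0$, and $\sigma$ maps them into the
curves with $a\leq0$.
Finally, each pair $(a,b)$ with $a\leq0$ equals $(-p,s-r)$ for exactly one triple
with $p,r,s\geq0$ and $rs=0$.
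\end{proof}

If one allows a normalization in which $\omega_0$ and $\omega_1$ both vanish at $x$,
no new quotient appears.
In that case the scalar $t$ in the proof lies in the maximal ideal of $\cO$.
Hence $w$ is in the radical, and the simple quotient of $\cW_x$ is the simple
$\cN=2$ algebra.

An algebra freely generated by infinitely many fields is not strongly finitely
generated. This gives the following consequence.

\begin{corollary}
Let $x$ be as in Theorem \ref{thm:trunc}.
If the simple quotient of $\cW_x$ is strongly finitely generated, for example if it
is $C_2$-cofinite, then $(c,\gamma)$ lies on the truncation curve of an $\cN=2$
$Y$-algebra.
\end{corollary}

\begin{example}
By Corollary \ref{cor:simple}, at a very general point of $\Gamma(p,r|0)$ the maximal
ideal starts in weight $(p+1)(r+1)$.
On $\Gamma(p,0|s+1)$, it starts in weight $(p+2)(s+2)-1$.
The symmetry of these numbers in $(p,r)$ and in $(p,s)$ agrees with the dualities
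of \cite[Theorem 1.4]{CKLSS1}.
\end{example}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

\section{Schur functions}\label{app:schur}

We use the following two formulas from \cite[Chap.\ I]{Mac}:
\begin{align}
&p_r=\sum_{i=1}^r(-1)^{i-1}s_{\lambda(r,i)},\label{eq:MN}\\
&s_\lambda\left[\frac{1-z}{1-q}\right]
=\prod_{(i,l)\in\lambda}\frac{q^{i-1}-zq^{l-1}}{1-q^{\mathrm{hk}(i,l)}}.\label{eq:hook}
\end{align}
Here $(i,l)$ is the box in row $i$ and column $l$, and $\mathrm{hk}(i,l)$ is its
hook length.

For partitions $\lambda$ and $\mu$ with at most $n+1$ parts in total, let
$\chi_{[\lambda;\mu]}$ be the irreducible character of $GL_{n+1}$ with the highest
weight $(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1)$.
By Koike's formula \cite{Koi}, its value at $1\oplus g$ is the coefficient of
$s_\lambda[X]s_\mu[Y]$ in
\begin{equation}\label{eq:koike}
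\Omega[X(1+\mathsf V)+Y(1+\mathsf V^*)-XY],
\end{equation}
where $X$ and $Y$ are auxiliary alphabets.

\begin{lemma}\label{lem:integral}
Up to any fixed order in $q$, we have for large $n$
\begin{equation}
\int_{U(n)}\chi_{[\lambda;\mu]}(1\oplus g)\,\Omega[f_+\mathsf V+f_-\mathsf V^*]\,dg
=Z\,s_\lambda[B_-]\,s_\mu[B_+].
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy identity and the orthogonality of characters,
the integral of $\Omega[X'\mathsf V+Y'\mathsf V^*]$ is
$\sum_\zeta s_\zeta[X']s_\zeta[Y']$, where $\zeta$ has at most $n$ parts.
In any fixed degree, this equals $\Omega[X'Y']$ for large $n$.
Take $X'=X+f_+$ and $Y'=Y+f_-$.
By (\ref{eq:koike}), the left side is the coefficient of $s_\lambda[X]s_\mu[Y]$ in
\begin{equation}
\Omega[X+Y-XY+X'Y']=\Omega[f_+f_-]\,\Omega[XB_-]\,\Omega[YB_+].
\end{equation}
Since $f_+f_-=qB_+B_-$, the first factor is $Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
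\section{Definition of the $\cN=2$ $Y$-algebras}\label{app:Y}

We follow \cite{CKLSS1}, except that the shifted level is called $\kappa$.
For $p\geq1$, consider the $W$-algebra of $\fsl_{p+r+1|p+s}$ for the nilpotent
element of Jordan type $(p+1,1^r\,|\,p,1^s)$, at the level $\kappa-(r-s+1)$.
The algebra $\cC^\kappa(p,r|s)$ is the commutant of its affine $\fgl_{r|s}$
subalgebra.
For $p=0$, the $W$-algebra is replaced by the affine algebra of $\fsl_{r+1|s}$
tensored with $r$ $bc$-systems and $s$ $\beta\gamma$-systems.
When $s=r+1$, one uses $\mathfrak{psl}$ and takes $U(1)$-invariants.
In particular, $\cC^\kappa(0,n|0)=\cC_n$.

The algebra $Y_{N_1,N_2,N_3}[\Psi]$ of \cite{GR}, with its Heisenberg factor removed,
has the central charge
\begin{equation}\label{eq:cY}
\prod_{i=1}^3\left(\frac{z}{h_i}-1\right),\qquad
(h_1,h_2,h_3)=(1,-\Psi,\Psi-1),\quad z=\sum_iN_ih_i .
\end{equation}
We leave aside $\cC^\kappa(0,0|0)$ and $\cC^\kappa(0,0|1)$.
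Their curves (\ref{eq:Ycurve}) lie over $c=0$ and $c=-3$, so they play no role in
Theorem \ref{thm:trunc}.

\begin{fact}[\cite{PR,CKLSS1}; see also \cite{CKLSS2}]
For $rs=0$, the algebra $\cC^\kappa(p,r|s)$ is a simple one-parameter quotient of $\cW$.
In it, $L^\circ$ is the sum of two commuting Virasoro vectors, which commute with $H$.
Their central charges are the numbers (\ref{eq:cY}) for
$Y_{r,s,p+s}[1-\kappa]$ and $Y_{p+s,r,p+r+1}[\kappa]$.
\end{fact}

Put $\nu=r-s-p\kappa$.
For these two algebras, $z$ equals $\nu$ and $\kappa-\nu-1$, respectively.
So the two central charges are $c'$ and $c''$ of (\ref{eq:c'c''}), with $n$
replaced by $\nu$.
The Virasoro calculation leading to (\ref{eq:om0}) and (\ref{eq:om1}) gives
\begin{equation}
c=c'+c''+1,\qquad \gamma=\frac{2(c'-c'')^2}{(c'+c'')\,c'c''}.
\end{equation}
(For the $\cN=2$ algebra itself, $c'=0$ and $\gamma=\infty$.)
Hence the truncation curve of $\cC^\kappa(p,r|s)$ is the image of (\ref{eq:Ycurve}).

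%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
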